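\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Mixing for random wave equations: a short proof]{Exponential mixing for random nonlinear wave equations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A25, 37L50, 35L71, 93C20}
\keywords{Exponential mixing; nonlinear wave equations; localized damping; unique continuation; Doeblin--Fortet inequality}

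\begin{abstract}
Liu, Wei, Xiang, Zhang and Zhao proved that the cubic wave equation on a bounded three-dimensional domain, with localized damping and bounded localized noise, mixes exponentially in the energy space. We give a short, self-contained proof of their theorem. It rests on one multiplier inequality, Sobolev embeddings and a two-norm estimate for the Markov operator. It uses no Strichartz estimate, observability inequality, nonlinear transformation of measures or measurable coupling. The lower bound that we require on the period of the noise does not depend on the damping.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A dissipative equation driven by noise is expected to forget its initial state. This is harder to prove for waves than for parabolic equations, because the flow does not smooth. For the equation
\[
\Box u+a(x)\partial_tu+u^3=\eta ,
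\]
with damping and noise acting on only part of the domain, exponential mixing was established by Liu, Wei, Xiang, Zhang and Zhao \cite{LWXZZ}. Their proof draws on attractor theory, Strichartz estimates, controllability in fractional Sobolev spaces and optimal couplings.

\begin{center}
{\it Which of these tools does the mixing property really require?}
\end{center}

\noindent We show that energy methods and qualitative compactness arguments suffice. We reprove the main theorem of \cite{LWXZZ}, stated below as Theorem~\ref{thmB}, without quoting any result from that paper or any theorem on control, stabilization or mixing.

\subsection{Probabilistic framework}

\subsubsection{Historical background}
Shirikyan \cite{Shi15,Shi21} obtained mixing under localized bounded noise by turning stabilizing controls into couplings. Kuksin, Nersesyan and Shirikyan \cite{KNS} showed that, for a smoothing flow, approximate controllability of the linearized equation is enough. In \cite{LWXZZ}, smoothing is replaced by an exponentially attracting compact set.

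Two recent papers are closest to our argument. Chen, Xiang and Zhang \cite{CXZ} extend \cite{KNS} to systems whose linearization is a contraction plus a compact operator. Their criterion assumes an exponentially attracting compact set and excites every coordinate of the noise space. Liu and Lu \cite{LL} treat the cubic wave equation on $\mathbb T^3$ with strictly positive damping and Brownian forcing. They measure the exact difference of two solutions in a negative norm, compensate its compact part by finite-rank controls taken from a finite cover, and return to the energy norm by interpolation. We use all three of these ideas. Neither paper contains Theorem~\ref{thmB}.

\subsubsection{A general framework}
Let $P$ be a Markov operator on a measurable space $X$, and let $d\colon X\times X\to[0,\infty)$ be measurable. For a bounded measurable function $F$, put $\osc F=\sup F-\inf F$, and let $[F]$ be the least constant such that $|F(x)-F(y)|\le[F]\,d(x,y)$ for all $x,y$. Consider two hypotheses.
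\begin{itemize}
\item[{\bf(DF)}] (Doeblin--Fortet inequality) There are $q\in(0,1)$ and $K>0$ such that
\[
[PF]\le q[F]+K\osc F\qquad\text{whenever }[F]<\infty .
\]
\item[{\bf(I)}] (Irreducibility) For each $\eps>0$ there are $m\ge1$ and $\pi>0$ such that, for all $x,y\in X$, the laws $P^m(x,\cdot)$ and $P^m(y,\cdot)$ have a coupling $(\xi,\xi')$ with $\Pb(d(\xi,\xi')\le\eps)\ge\pi$.
\end{itemize}

\begin{thm}\label{thmA}
Under {\bf(DF)} and {\bf(I)} there are $C,\beta_0>0$ such that
\[
\osc P^nF\le Ce^{-\beta_0n}\big(\osc F+[F]\big)\qquad\text{for all $F$ and all }n\ge0 .
\]
\end{thm}

The principle is not new. Inequalities of type {\bf(DF)} go back to \cite{DF}, and Theorem~\ref{thmA} is a dual form of an argument of Hairer and Mattingly \cite{HM}. Its proof takes a few lines.

\subsection{Random wave equations}
Let $D\subset\R^3$ be a bounded domain with smooth boundary and outer normal $n$. Let $(e_j)$ be an orthonormal basis of Dirichlet eigenfunctions of $-\Delta$, with eigenvalues $\lambda_j$. Write $H^s$ for the scale with norms $\|(-\Delta)^{s/2}\cdot\|_{L^2}$, so that $H^1=H^1_0(D)$. Put $\cH^s=H^{1+s}\times H^s$, $\cH=\cH^0$, $\Box=\partial_t^2-\Delta$ and $u[t]=(u,\partial_tu)(t)$. We consider
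\begin{equation}\label{nlw}
\Box u+a(x)\partial_tu+u^3=f,\qquad u|_{\partial D}=0,
\end{equation}
whose energy is
\[
E(y)=\int_D\Big(\tfrac12|\nabla y_0|^2+\tfrac12y_1^2+\tfrac14y_0^4\Big),\qquad y=(y_0,y_1)\in\cH .
\]

\subsubsection{Main result}
For $x_*\in\R^3\setminus\overline D$ and $\delta>0$, set
\[
\Gamma(x_*)=\{x\in\partial D:(x-x_*)\cdot n(x)>0\},\qquad
N_\delta(x_*)=\{x\in D:\dist(x,\Gamma(x_*))<\delta\}.
\]
The assumptions are those of \cite{LWXZZ}.
\begin{itemize}
\item[{\bf(S1)}] The functions $a\ge0$ and $\chi$ belong to $C^\infty(\overline D)$. There are $x_0,x_1\notin\overline D$ and $\delta,\delta',a_0,\chi_0>0$ with $a\ge a_0$ on $N_\delta(x_0)$ and $\chi\ge\chi_0$ on $N_{\delta'}(x_1)$.
\item[{\bf(S2)}] The random variables $\theta^n_{jk}$ ($n\ge0$, $j,k\ge1$) are independent. The law of $\theta^n_{jk}$ has a $C^1$ density $\rho_{jk}$, supported in $[-1,1]$, with $\rho_{jk}(0)>0$.
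\end{itemize}
Let $(\alpha_k)$ be a smooth orthonormal basis of $L^2(0,1)$, and let $\alpha_k^T(t)=T^{-1/2}\alpha_k(t/T)$. Given $b_{jk}\ge0$, the random force is
\[
f(nT+t)=\eta_n(t)=\chi\sum_{j,k\ge1}b_{jk}\theta^n_{jk}\alpha_k^T(t)e_j,\qquad 0\le t<T .
\]
If $u[0]$ is independent of the noise, then $u^n=u[nT]$ is a Markov chain in $\cH$. We write $\|F\|_L=\sup|F|+\operatorname{Lip}F$ and $\|\mu-\nu\|_L^*=\sup_{\|F\|_L\le1}|\langle F,\mu-\nu\rangle|$.

\begin{thm}\label{thmB}
Assume {\bf(S1)} and {\bf(S2)}, and put $\mathbf T=2\sup_{x\in D}|x-x_1|$. For all $T>\mathbf T$ and $B_0>0$ there is an integer $N$ with the following property. If
\begin{equation}\label{noise}
\sum_{j,k\ge1}b_{jk}\lambda_j^{2/7}\|\alpha_k\|_{L^\infty(0,1)}\le B_0T^{1/2}
\qquad\text{and}\qquad b_{jk}\ne0\ \text{ for } j,k\le N,
\end{equation}
then the chain $(u^n)$ has exactly one invariant probability measure $\mu_*$ on $\cH$, and its support is compact. Moreover, there are $C,\beta>0$ such that, for every initial law $\nu$ and every $n\ge0$, the law of $u^n$ satisfies
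\[
\|\mathscr D(u^n)-\mu_*\|_L^*\le Ce^{-\beta n}\Big(1+\int_{\cH}E\,d\nu\Big).
\]
\end{thm}

\subsubsection{Discussion of the result}
This is \cite[Theorem B]{LWXZZ} with a threshold that is no larger. There, $T$ must exceed both our $\mathbf T$ and a time after which the damped linear group has norm at most $1/8$. As in \cite{LWXZZ}, the integer $N$ depends neither on $(b_{jk})$ nor on $(\rho_{jk})$.

\subsection{Overview of the proof}

\subsubsection{Asymptotic compactness}
We do not construct a smooth attracting set. A forced solution differs from the unforced solution with the same data by a function that lies in $\cH^{1/4}$, with an exponentially growing bound. This is the splitting of Babin and Vishik \cite{BV}; see also \cite{Zelik}. It needs only Sobolev embeddings, and the growing bound is enough for us. It replaces the Strichartz estimates of \cite{LWXZZ}.

\subsubsection{Irreducibility}
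Unforced solutions decay exponentially. This is Zuazua's theorem \cite{Zuazua}, which \cite{LWXZZ} quotes. We include a proof by his compactness--uniqueness method, since it follows quickly from two facts that we need anyway: a Lyapunov inequality and unique continuation. Both come from the same multiplier inequality.

\subsubsection{Coupling condition}
We measure distances in $\cH^{-1}$. The adjoint equation is then posed in the energy space, where unique continuation has a short proof. Unique continuation gives finite-rank controls that contract differences of solutions. This replaces the control analysis of \cite[Section 5 and Appendix B]{LWXZZ}.

In \cite{Shi15,LWXZZ,LL} the control is made to depend smoothly on the noise, so that a change of variables can be applied. We instead cut the range of the first $N^2$ noise coordinates into small cubes and use a \emph{constant} shift on each cube. A density restricted to a cube has bounded variation, so {\bf(DF)} follows at once, for all pairs of states. No derivative of the flow or of the control is taken. We have not seen this device used in the mixing literature.

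\subsection{Organization of the paper}
Section~\ref{s2} contains the probabilistic tools. Sections~\ref{s3}--\ref{s5} are deterministic, and Section~\ref{s6} proves Theorem~\ref{thmB}. The appendix derives the abstract criterion of \cite{LWXZZ} from Theorem~\ref{thmA}; it is not used elsewhere.

The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(D)$, and $D_T=(0,T)\times D$. All wave equations carry the Dirichlet condition. Unless another space is named, solutions satisfy $u[\cdot]\in C(I;\cH)$ on their time interval $I$. The constant $C$ may vary between occurrences.

\section{A mixing criterion}\label{s2}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $[F]<\infty$. The operator $P$ does not increase oscillation. So {\bf(DF)} iterates to
\[
[P^mF]\le q[F]+K'\osc F\qquad(m\ge1),\qquad K'=K/(1-q).
\]
Apply {\bf(I)} with $\eps=(1-q)/(4K')$. The coupling gives
\[
\osc P^mF\le(1-\pi)\osc F+\pi\eps[F].
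\]
With $\alpha=\pi/(2K')$, the two inequalities add up to
\[
\osc P^mF+\alpha[P^mF]\le\Big(1-\frac\pi2\Big)\osc F+\frac{1+q}2\,\alpha[F].
\]
Hence $P^m$ strictly contracts the seminorm $\osc F+\alpha[F]$, and the theorem follows.
\end{proof}

\begin{lemma}\label{inv}
Let $P$ be a Feller operator on a Polish space, and let $X$ be a nonempty closed set with $P(x,X)=1$ for $x\in X$. Suppose that $\osc_XP^nF\le Ce^{-\beta n}$ whenever $\|F\|_L\le1$. Then there is an invariant probability measure $\mu_*$, supported in $X$, such that
\[
\|P^n(x,\cdot)-\mu_*\|_L^*\le Ce^{-\beta n}\qquad(x\in X).
\]
\end{lemma}

\begin{proof}
For $x,x'\in X$, the number $P^{n+l}F(x')$ is an average of $P^nF$ over $X$. Therefore $\|P^{n+l}(x',\cdot)-P^n(x,\cdot)\|_L^*\le Ce^{-\beta n}$. The dual-Lipschitz metric is complete and metrizes weak convergence \cite[Section 1.2]{KS}. So $P^n(x',\cdot)$ converges to some $\mu_*$ supported in $X$, which is invariant by the Feller property. Now let $l\to\infty$.
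\end{proof}

The next lemma is all that we need about shifts of the noise.

\begin{lemma}\label{shift}
Let $\rho\ge0$ be Lipschitz on a Euclidean cube $Q$. There is a constant $C_{\rho,Q}$ with the following property. Let $F_1,F_2\colon Q\to[0,A]$ be measurable, let $c$ be a vector, and let $\eps\ge0$. If $F_1(\theta)-F_2(\theta+c)\le\eps$ whenever both $\theta$ and $\theta+c$ lie in $Q$, then
\[
\int_Q\rho\,(F_1-F_2)\le\eps\int_Q\rho+C_{\rho,Q}\,A\,|c| .
\]
\end{lemma}

\begin{proof}
Put $g=\rho\mathbf 1_Q$ and $g_c=\min\{g,g(\cdot+c)\}$. Then $g_c(\theta)=0$ unless $\theta,\theta+c\in Q$, and
\[
\int gF_1\le\int g_cF_1+A\|g-g(\cdot+c)\|_{L^1},\qquad \int gF_2\ge\int g_c\,F_2(\cdot+c).
\]
Subtract, and note that $\|g-g(\cdot+c)\|_{L^1}\le C_{\rho,Q}|c|$ because $g$ has bounded variation.
\end{proof}

\section{Energy estimates and global stability}\label{s3}

\subsection{The linear problem}
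Consider
\begin{equation}\label{lin}
\Box w+a\partial_tw+p(t,x)w=g .
\end{equation}
H\"older's and Sobolev's inequalities give
\begin{equation}\label{prod}
\begin{gathered}
\|pw\|_{H^{-1}}\le C\|p\|_{L^3}\|w\|,\qquad \|pw\|\le C\|p\|_{L^3}\|w\|_{H^1},\\
\|pw\|_{H^{1/4}}\le C\|p\|_{W^{1,3/2}}\|w\|_{H^{5/4}} .
\end{gathered}
\end{equation}
For the last one, note that $w\in L^{12}$, $\nabla w\in L^{12/5}$, $p\in L^3$ and $\nabla p\in L^{3/2}$. Thus $pw\in W^{1,4/3}(D)$, which embeds in $H^{1/4}(D)=H^{1/4}$.

Let $s\in\{-1,0,1/4\}$. The undamped wave group is unitary on $\cH^s$, and multiplication by $a$ is bounded on $H^s$. By Duhamel's formula and Gronwall's lemma, \eqref{lin} is well posed in $\cH^s$, and
\begin{equation}\label{gron}
\|w[t]\|_{\cH^s}\le e^{Lt}\Big(\|w[0]\|_{\cH^s}+\int_0^t\|g\|_{H^s}\Big).
\end{equation}
Here $L$ depends on $p$ only through a bound in $L^\infty_tL^3_x$ if $s\in\{-1,0\}$, and in $L^\infty_tW^{1,3/2}_x$ if $s=1/4$. The same holds backward in time, and with $-a$ in place of $a$. We write $U(t)$ for the group obtained when $p=g=0$.

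The following form of the Rellich multiplier identity is classical \cite{Lions}.

\begin{lemma}\label{mult}
Let $Mv=h\cdot\nabla v+\psi v$, with $h\in C^\infty(\overline D;\R^3)$ and $\psi\in C^\infty(\overline D)$. Let $v[\cdot]\in C(I;\cH)$ and $\Box v\in L^2(I\times D)$. Suppose that $v$ vanishes, for all times, in a fixed neighborhood of $\{x\in\partial D:h\cdot n>0\}$, a set which may be empty. Then, as distributions in $t$,
\[
\frac d{dt}(v_t,Mv)\le(\Box v,Mv)+\int_D\Big[\big(\psi-\tfrac12\dv h\big)\big(v_t^2-|\nabla v|^2\big)-Dh\,\nabla v\cdot\nabla v+\tfrac12v^2\Delta\psi\Big].
\]
\end{lemma}

\begin{proof}
Suppose first that $v$ is smooth in $t$ with values in $H^2(D)\cap H^1_0(D)$. The left side equals $(\Box v,Mv)+(\Delta v,Mv)+(v_t,Mv_t)$. Integration by parts turns this into the right side plus $\frac12\int_{\partial D}(h\cdot n)|\partial_nv|^2$, which is nonpositive. In general, mollify $v$ in time. The mollified function has the regularity just used, by elliptic regularity, and it vanishes in the same neighborhood. The inequality passes to the limit.
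\end{proof}

Next we prove unique continuation. The statement and the Carleman weight are classical; see, e.g., \cite{Zhang,BBE}.

\begin{proposition}\label{uc}
Let $x_*\notin\overline D$, $\delta>0$, $T>2\sup_D|x-x_*|$ and $p\in L^\infty(0,T;L^3)$. If a solution of
\begin{equation}\label{adj}
\Box\varphi-a\partial_t\varphi+p\varphi=0\quad\text{in }D_T
\end{equation}
vanishes on $(0,T)\times N_\delta(x_*)$, then $\varphi\equiv0$.
\end{proposition}

\begin{proof}
Shift the time interval to $I=(-T/2,T/2)$. In this proof, norms and integrals are taken over $I\times D$. Put $h=x-x_*$ and $r_0=\inf_D|h|>0$. Choose $\kappa\in(0,1)$ so that the weight
\[
\phi=\tfrac12\big(|h|^2-\kappa t^2\big)
\]
is negative on $\overline D$ for $t$ near $\pm T/2$. Let $\ell=r_0^2/4$, and let $\vartheta$ be a smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[\ell,\infty)$. Set $z=\vartheta(\phi)\varphi$ and $v=e^{s\phi}z$, where $s\ge1$. Direct differentiation gives
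\begin{equation}\label{conj}
e^{s\phi}\Box z=\Box v+2s\mathcal Mv-s^2\omega v+s(1+\kappa)v,
\end{equation}
where $\mathcal Mv=\kappa tv_t+h\cdot\nabla v+v$ and $\omega=|h|^2-\kappa^2t^2$.

We multiply \eqref{conj} by $\mathcal Mv$ and integrate. The function $v$ has compact support in time. Lemma~\ref{mult} with $\psi=1$, and the energy identity, give respectively
\[
\iint\Box v\,(h\cdot\nabla v+v)\ge\tfrac12\|\nabla_{t,x}v\|^2,\qquad
\iint\Box v\;tv_t=-\tfrac12\|\nabla_{t,x}v\|^2 .
\]
Integration by parts gives $\iint v\,\mathcal Mv=-\frac{1+\kappa}2\|v\|^2$ and
\[
-\iint\omega v\,\mathcal Mv=\iint\Big(|h|^2-\kappa^3t^2+\frac{1+\kappa}2\,\omega\Big)v^2\ge(1-\kappa^2)r_0^2\|v\|^2 .
\]
The last step uses $\kappa t^2\le|h|^2$ on the support of $v$. Altogether,
\[
\iint e^{s\phi}\Box z\;\mathcal Mv\ge\frac{1-\kappa}2\|\nabla_{t,x}v\|^2+2s\|\mathcal Mv\|^2+\big((1-\kappa^2)r_0^2s^2-2s\big)\|v\|^2 .
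\]
The left side is at most $2s\|\mathcal Mv\|^2+(8s)^{-1}\|e^{s\phi}\Box z\|^2$. Hence, for large $s$,
\begin{equation}\label{carl}
s^{1/2}\big(\|\nabla_{t,x}v\|+s\|v\|\big)\le C\|e^{s\phi}\Box z\| .
\end{equation}

By \eqref{adj}, $\Box z=az_t-pz+g$, where $g\in L^2$ is supported in $\{\phi\le\ell\}$. By \eqref{prod}, the right side of \eqref{carl} is therefore at most $C(\|\nabla_{t,x}v\|+s\|v\|)+Ce^{s\ell}$. Absorbing the first term, we get $\|e^{s(\phi-\ell)}z\|\le C$ for all large $s$. So $\varphi=0$ on $\{\phi>\ell\}$, a set which contains $\{|t|<r_0/2\}\times D$. Thus $\varphi[0]=0$, and $\varphi\equiv0$ by uniqueness for the Cauchy problem.
\end{proof}

\subsection{The nonlinear problem}
To treat the linear and the cubic equation together, we introduce a parameter $\sigma\ge0$:
\begin{equation}\label{sig}
\Box u+a\partial_tu+\sigma u^3=f,\qquad E_\sigma=\int_De_\sigma,\qquad e_\sigma=\tfrac12u_t^2+\tfrac12|\nabla u|^2+\tfrac\sigma4u^4 .
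\end{equation}
The map $u\mapsto u^3$ is Lipschitz on bounded sets from $H^1$ to $L^2$. So the contraction principle and the energy identity
\begin{equation}\label{en}
\frac d{dt}E_\sigma=-\int_Dau_t^2+(f,u_t)
\end{equation}
give unique global solutions for $f\in L^1_{\rm loc}L^2_x$. The difference of two solutions $u,v$ of \eqref{nlw} solves \eqref{lin} with the potential
\[
p(u,v)=u^2+uv+v^2 .
\]
The map $p\colon H^1\times H^1\to W^{1,3/2}\subset L^3$ is Lipschitz on bounded sets. By \eqref{gron}, on bounded sets and finite time intervals, solutions depend in a Lipschitz way on the data and on $f\in L^1_tL^2_x$. In particular, the chain $(u^n)$ is Feller.

We now build a perturbed energy, in the spirit of \cite{KZ}.

\begin{lemma}\label{lyap}
There are an operator $M$ as in Lemma~\ref{mult} and constants $\eps,c_0,C>0$, all independent of $\sigma$, such that $V_\sigma=E_\sigma+\eps(u_t,Mu)$ satisfies $\frac12E_\sigma\le V_\sigma\le2E_\sigma$ and, along solutions of \eqref{sig},
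\begin{equation}\label{V}
\frac d{dt}V_\sigma\le-c_0V_\sigma+C\big(\|u\|^2+\|f\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi$ be a smooth function with values in $[0,1]$, equal to $0$ on $\Gamma(x_0)$ and to $1$ on $D\setminus N_{\delta/2}(x_0)$. Put $h=\xi\,(x-x_0)$, so that $h\cdot n\le0$ on $\partial D$. Let $\psi\ge1$ be smooth, equal to $1$ on $D\setminus N_\delta(x_0)$ and to a large constant on $N_{\delta/2}(x_0)$. Since $(u^3,Mu)=\int(\psi-\frac14\dv h)u^4$, Lemma~\ref{mult} gives
\[
\frac d{dt}(u_t,Mu)\le\int_DJ+C\|u\|^2+(f-au_t,Mu),
\]
where
\[
J=\big(\psi-\tfrac12\dv h\big)\big(u_t^2-|\nabla u|^2\big)-Dh\,\nabla u\cdot\nabla u-\sigma\big(\psi-\tfrac14\dv h\big)u^4 .
\]
We claim that $J\le-e_\sigma+Cau_t^2$. On $N_{\delta/2}(x_0)$ this holds because $\psi$ is large and $a\ge a_0$. Elsewhere $h=x-x_0$, so
\[
J=-e_\sigma+(\psi-1)\big(u_t^2-|\nabla u|^2-\sigma u^4\big),
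\]
and $0\le\psi-1\le Ca$. This proves the claim. As $\|Mu\|^2\le CE_\sigma$, we obtain
\[
\frac d{dt}(u_t,Mu)\le-\tfrac12E_\sigma+C\Big(\int_Dau_t^2+\|u\|^2+\|f\|^2\Big).
\]
Multiply by a small $\eps$, add \eqref{en}, and use $(f,u_t)\le\frac\eps4E_\sigma+C_\eps\|f\|^2$.
\end{proof}

\begin{proposition}\label{decay}
\emph{(1)} For each $R>0$ there are $C,\gamma>0$ such that every solution $z$ of \eqref{nlw} with $f=0$ and $E(z[0])\le R$ satisfies $\|z[t]\|_{\cH}\le Ce^{-\gamma t}$ for $t\ge0$.

\emph{(2)} There are $C,\gamma_0>0$ such that $\|U(t)\|_{\cL(\cH^{-1})}\le Ce^{-\gamma_0t}$ for $t\ge0$.
\end{proposition}

\begin{proof}
We claim that there is a time $t_R$ such that $E_\sigma(t_R)\le\frac12$ for all solutions of \eqref{sig} with $f=0$, $\sigma\in[0,R]$ and $E_\sigma(0)=1$.

Suppose not. Then there are $\sigma_n\in[0,R]$ and solutions $u_n$ whose energy stays in $[\frac12,1]$ on $[0,n^2]$. By \eqref{en}, on some subinterval of length $n$ the energy drops by at most $1/n$. After a time shift,
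\[
\tfrac12\le E_{\sigma_n}\le1\ \text{ on }[0,n],\qquad\int_0^n\!\!\int_Da\,|\partial_tu_n|^2\le\frac1n .
\]
By the Arzel\`a--Ascoli theorem, along a subsequence $\sigma_n\to\sigma$ and $u_n\to u$ in $C_{\rm loc}([0,\infty);L^3)$. The limit has bounded energy and satisfies $au_t=0$ and $\Box u=-\sigma u^3\in L^\infty_tL^2_x$. In particular, $u[\cdot]$ is continuous in $\cH$.

For $\tau>0$, the function $\varphi=u(\cdot+\tau)-u$ vanishes on $N_\delta(x_0)$ and solves \eqref{adj} with a potential in $L^\infty_tL^3_x$. By Proposition~\ref{uc}, $\varphi=0$. So $u$ is stationary and $-\Delta u+\sigma u^3=0$, which forces $u=0$. But \eqref{V} gives, for $t\le n$,
\[
\tfrac14\le V_{\sigma_n}(u_n[t])\le2e^{-c_0t}+C\int_0^t\|u_n\|^2 .
\]
Letting $n\to\infty$ and then $t\to\infty$ gives a contradiction, and the claim is proved.

If $z$ is as in (1) and nonzero, then $z/E(z[0])^{1/2}$ solves \eqref{sig} with $\sigma=E(z[0])$ and has unit energy. So the energy of $z$ is at least halved on each interval of length $t_R$, which proves (1). The case $\sigma=0$ shows that $U(t)$ decays exponentially on $\cH$. Its generator $(y_0,y_1)\mapsto(y_1,\Delta y_0-ay_1)$ commutes with $U(t)$ and is an isomorphism from $\cH$ onto $\cH^{-1}$. This proves (2).
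\end{proof}

\section{Asymptotic compactness}\label{s4}

From now on $T>\mathbf T$ and $B_0$ are fixed. We have $\|\chi e_j\|_{H^{1/4}}\le C\lambda_j^{1/8}\le C'\lambda_j^{2/7}$. So the first condition in \eqref{noise} implies
\begin{equation}\label{R0}
\sum_{j,k}b_{jk}\|\chi\alpha_k^Te_j\|_{L^\infty(0,T;H^{1/4})}\le R_0:=C'B_0 .
\end{equation}
Call a force \emph{admissible} if its norm in $L^\infty_tH^{1/4}_x$ is at most $R_0$. Every realization of the noise is admissible. Nothing in this section or the next depends on $(b_{jk})$ or $(\rho_{jk})$.

\subsection{Global dissipativity}
Write $V=V_1$. As in \cite{LWXZZ}, the quartic term controls the lower-order one: $\|u\|^2\le C\|u\|_{L^4}^2\le CV^{1/2}$. So, for admissible forces, \eqref{V} gives $\frac d{dt}V\le-c_1(V-K_0)$ with some $c_1,K_0>0$. The closed bounded set
\[
Y_0=\{y\in\cH:V(y)\le K_0+1\}
\]
is therefore forward invariant, and
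\begin{equation}\label{entry}
u[t]\in Y_0\qquad\text{for }t\ge c_1^{-1}\log\big(1+2E(u[0])\big).
\end{equation}

\subsection{Compactness of states and potentials}
Let $Y_n$ be the closure in $\cH$ of the set of all states $u[nT]$ with $u[0]\in Y_0$ and an admissible force. These sets decrease, they contain $0$, and an admissible force on $[0,T]$ maps $Y_n$ into $Y_{n+1}$.

Let $\cP=C([0,T];L^3)$. Let $\cP_n$ be the closure in $\cP$ of the set of all potentials $p(u,v)$, where $u,v$ are solutions on $[0,T]$ with data in $Y_n$ and admissible forces.

\begin{proposition}\label{ac}
\emph{(1)} There are $C,\gamma,L>0$ such that every solution with data in $Y_0$ and an admissible force can be written as $u=z+w$, with
\begin{equation}\label{split}
\|z[t]\|_{\cH}\le Ce^{-\gamma t},\qquad\|w[t]\|_{\cH^{1/4}}\le Ce^{Lt}\qquad(t\ge0).
\end{equation}

\emph{(2)} The sets $Y_\infty=\bigcap_nY_n$ and $\cP_\infty=\bigcap_n\cP_n$ are compact. Every open set containing $\cP_\infty$ contains some $\cP_n$.
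\end{proposition}

\begin{proof}
Let $z$ be the unforced solution with $z[0]=u[0]$. It decays by Proposition~\ref{decay}. The difference $w=u-z$ solves \eqref{lin} with zero data, $g=f$, and the potential $p(u,z)$, which is bounded in $L^\infty_tW^{1,3/2}_x$. So (1) follows from \eqref{gron} with $s=1/4$.

Bounded subsets of $C([0,T];H^{5/4})\cap C^1([0,T];H^{1/4})$ are precompact in $C([0,T];H^1)$. Applying (1) on $[nT,(n+1)T]$, we see that each of $Y_n$ and $\cP_n$ lies within distance $Ce^{-\gamma nT}$ of a compact set depending on $n$. Since these sets decrease, any sequence whose $n$th term lies in $Y_n$ (or in $\cP_n$) is totally bounded. Since they are closed, it has a subsequence converging to a point of $Y_\infty$ (or of $\cP_\infty$). This gives all the assertions in (2).
\end{proof}

\section{Stabilization by finite-rank controls}\label{s5}

By Proposition~\ref{decay}(2), the formula
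\[
\tn y=\sup_{t\ge0}e^{\gamma_0t}\|U(t)y\|_{\cH^{-1}}
\]
defines an equivalent norm on $\cH^{-1}$. We use the same symbol for the corresponding operator norm. Then $\tn{U(T)}\le e^{-\gamma_0T}$. Fix $q\in(e^{-\gamma_0T},1)$.

For $p\in\cP$, $y\in\cH^{-1}$ and $\zeta\in L^2(D_T)$, let $w$ solve \eqref{lin} with $g=\chi\zeta$ and $w[0]=y$, and write
\[
w[T]=A_py+R_p\zeta .
\]
By \eqref{prod} and \eqref{gron} with $s=-1$, the operators $A_p\in\cL(\cH^{-1})$ and $R_p\in\cL(L^2(D_T);\cH^{-1})$ depend continuously on $p\in\cP$ in operator norm. Let $Z_N\subset L^2(D_T)$ be the span of the functions $\alpha_k^Te_j$ with $j,k\le N$.

\begin{lemma}\label{fb}
For each $p\in\cP$ there are $N$ and $\Phi\in\cL(\cH^{-1};Z_N)$ such that $\tn{A_p+R_p\Phi}<q$.
\end{lemma}

\begin{proof}
{\bf Step 1: $A_p-U(T)$ is compact.} With $\zeta=0$, Duhamel's formula reads
\[
A_py-U(T)y=-\int_0^TU(T-t)\big(0,p(t)w(t)\big)\,dt .
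\]
If $p\in L^\infty(D_T)$, this defines a bounded map from $\cH^{-1}$ to $\cH$, and $\cH$ embeds compactly in $\cH^{-1}$. Such potentials are dense in $\cP$, so the general case follows by continuity.

{\bf Step 2: $R_p(\bigcup_NZ_N)$ is dense in $\cH^{-1}$.} Every continuous linear functional on $\cH^{-1}$ has the form
\[
\ell(y)=\langle y_1+ay_0,\varphi_0\rangle-(y_0,\varphi_1),\qquad(\varphi_0,\varphi_1)\in\cH .
\]
Let $\varphi$ solve \eqref{adj} with $\varphi[T]=(\varphi_0,\varphi_1)$, and let $w$ be as above with $y=0$. Both are solutions in the energy space, and
\[
\frac d{dt}\big[(w_t+aw,\varphi)-(w,\varphi_t)\big]=(\chi\zeta,\varphi).
\]
Hence $\ell(R_p\zeta)=\int_{D_T}\zeta\chi\varphi$. If this vanishes for all $\zeta\in\bigcup_NZ_N$, then $\chi\varphi=0$. So $\varphi$ vanishes on $N_{\delta'}(x_1)$. Since $T>\mathbf T$, Proposition~\ref{uc} gives $\varphi=0$, that is, $\ell=0$.

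{\bf Step 3.} By Step 1, $A_p-U(T)$ is a norm limit of finite-rank operators $\sum_i\ell_i(\cdot)\,y^i$. By Step 2, each $y^i$ can be approximated by $-R_p\zeta_i$, with $\zeta_i$ in some $Z_N$. Taking $\Phi=\sum_i\ell_i(\cdot)\,\zeta_i$, we can make $\tn{A_p+R_p\Phi-U(T)}$ smaller than $q-e^{-\gamma_0T}$.
\end{proof}

\begin{proposition}\label{unif}
There are integers $n_0,N$, a number $r>0$ and finitely many operators $\Phi_i\in\cL(\cH^{-1};Z_N)$ with the following property. For every subset of $\cP_{n_0}$ of diameter at most $r$, there is an index $i$ such that
\[
\tn{A_p+R_p\Phi_i}\le q\qquad\text{for all $p$ in that subset.}
\]
\end{proposition}

\begin{proof}
The inequality in Lemma~\ref{fb} is an open condition on $p$. So the compact set $\cP_\infty$ is covered by finitely many open balls $B(p_i,r_i)$ such that a single operator $\Phi_i$, with range in some $Z_{N_i}$, works on $B(p_i,2r_i)$. By Proposition~\ref{ac}(2), the balls $B(p_i,r_i)$ cover some $\cP_{n_0}$. Take $N=\max N_i$ and $r=\min r_i$.
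\end{proof}

\section{Proof of exponential mixing}\label{s6}

Let $N$ be given by Proposition~\ref{unif}, and assume \eqref{noise}. Let $P$ be the Markov operator of $(u^n)$. The set $X=Y_{n_0}$ is closed and invariant. We apply Theorem~\ref{thmA} on $X$, with $d(y,y')=\tn{y-y'}$.

\subsection{The Doeblin--Fortet inequality}
Let $F$ be a bounded function on $X$ with $[F]<\infty$. We may assume that $0\le F\le\osc F$. Fix $y,y'\in X$.

Put $\theta=(\theta^0_{jk})_{j,k\le N}$. This vector has the density $\rho=\prod_{j,k\le N}\rho_{jk}$, which is Lipschitz on $[-1,1]^{N^2}$. Freeze the other coordinates of $\eta_0$, which are independent of $\theta$. Let $u_\theta$ and $v_\theta$ be the resulting solutions on $[0,T]$ with data $y$ and $y'$.

These solutions are Lipschitz in $\theta$, uniformly in $y$, $y'$ and the frozen coordinates. So we can fix, independently of all these, a partition of $[-1,1]^{N^2}$ into finitely many cubes $Q$ such that each set
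\[
\{p(u_\theta,v_{\tilde\theta}):\theta,\tilde\theta\in Q\}\subset\cP_{n_0}
\]
has diameter at most $r$. Given $Q$, take the operator $\Phi_i$ that Proposition~\ref{unif} assigns to this set. Since $b_{jk}\ne0$ for $j,k\le N$, there is a vector $c\in\R^{N^2}$ with
\[
\sum_{j,k\le N}b_{jk}c_{jk}\alpha_k^Te_j=\Phi_i(y'-y),\qquad|c|\le C\tn{y-y'} .
\]
If $\theta,\theta+c\in Q$, then $w=v_{\theta+c}-u_\theta$ solves \eqref{lin} with $p=p(u_\theta,v_{\theta+c})$, $g=\chi\Phi_i(y'-y)$ and $w[0]=y'-y$. Hence
\[
\tn{v_{\theta+c}[T]-u_\theta[T]}=\tn{(A_p+R_p\Phi_i)(y'-y)}\le q\tn{y-y'} .
\]
Lemma~\ref{shift} now gives
\[
\int_Q\rho(\theta)\big(F(u_\theta[T])-F(v_\theta[T])\big)\,d\theta\le\Big(q[F]\int_Q\rho+C\osc F\Big)\tn{y-y'} .
\]
Sum over the cubes, and then integrate the resulting inequality over the frozen coordinates. We obtain
\[
PF(y)-PF(y')\le\big(q[F]+K\osc F\big)\tn{y-y'},
\]
with $K$ independent of $F$, $y$ and $y'$. By symmetry, this is {\bf(DF)}.

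\subsection{Irreducibility}
Let $\eps>0$. By Proposition~\ref{decay}(1), there is $m$ such that all unforced solutions starting in $X$ satisfy $\tn{z[mT]}\le\eps/4$. By Lipschitz dependence on the force, there is $\eps'>0$ such that, on the event
\[
\big\{\|\eta_n\|_{L^2(D_T)}\le\eps'\ \text{ for }0\le n<m\big\},
\]
all trajectories starting in $X$ satisfy $\tn{u^m}\le\eps/2$. By \eqref{R0}, this event occurs as soon as finitely many of the $\theta^n_{jk}$ are small enough. It has positive probability, because each $\rho_{jk}$ is continuous and positive at $0$. Driving two trajectories by the same noise gives {\bf(I)}.

Theorem~\ref{thmA} therefore yields
\begin{equation}\label{weak}
\osc_XP^nF\le Ce^{-\beta_0n}\big(\osc_XF+[F]\big).
\end{equation}

\subsection{Return to the energy space}
Let $F\colon\cH\to\R$ satisfy $\|F\|_L\le1$. For $\Lambda\ge1$, let $\Pi$ be the projection, in both components, onto the modes with $\lambda_j\le\Lambda^2$. Then $[F\circ\Pi]\le\Lambda$. By \eqref{split}, for $y\in Y_k$,
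\[
|F(y)-F(\Pi y)|\le\|y-\Pi y\|_{\cH}\le C\big(e^{-\gamma kT}+\Lambda^{-1/4}e^{LkT}\big).
\]
Choose $\Lambda=e^{4(L+\gamma)kT}$. If $u^0\in X$ and $k\le n$, then $u^n\in Y_k$. So \eqref{weak}, applied to $F\circ\Pi$, gives
\[
\osc_XP^nF\le C\big(e^{-\gamma kT}+e^{4(L+\gamma)kT-\beta_0n}\big).
\]
Taking $k=\lfloor\eps n\rfloor$ with a small fixed $\eps>0$, we get $\osc_XP^nF\le Ce^{-\beta n}$ for some $\beta>0$. We may assume that $\beta\le c_1T$.

Lemma~\ref{inv} provides an invariant measure $\mu_*$, supported in $X$, with
\[
|P^nF(y)-\langle F,\mu_*\rangle|\le Ce^{-\beta n}\qquad(y\in X).
\]
By invariance, $\mu_*(Y_n)=1$ for all $n$. So the support of $\mu_*$ lies in the compact set $Y_\infty$.

Finally, let $y\in\cH$ be arbitrary. By \eqref{entry}, the chain started at $y$ lies in $X$ at the deterministic time
\[
n(y)=n_0+\big\lceil(c_1T)^{-1}\log(1+2E(y))\big\rceil .
\]
Using the Markov property if $n\ge n(y)$, and the bound $|F|\le1$ otherwise, we find
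\[
|P^nF(y)-\langle F,\mu_*\rangle|\le Ce^{-\beta(n-n(y))}\le C\big(1+E(y)\big)e^{-\beta n}.
\]
Integrating against $\nu$ gives the estimate of Theorem~\ref{thmB}. If $\mu$ is any invariant probability measure, dominated convergence gives $\langle F,\mu\rangle=\langle P^nF,\mu\rangle\to\langle F,\mu_*\rangle$. Hence $\mu=\mu_*$, and Theorem~\ref{thmB} is proved.\qed

\appendix
\section{The criterion of Liu, Wei, Xiang, Zhang and Zhao}

Theorem~\ref{thmA} also gives a short proof of the abstract result \cite[Theorem 2.1]{LWXZZ}. Let $(\mathcal X,d)$ and $\mathcal Z$ be Polish spaces, and let $S\colon\mathcal X\times\mathcal Z\to\mathcal X$ be locally Lipschitz. Consider the chain $x_{n+1}=S(x_n,\xi_n)$, where the $\xi_n$ are i.i.d.\ and their law has compact support $\mathcal E$.

\begin{thm}
Assume the following.
\begin{itemize}
\item[(a)] There are a compact set $\mathcal Y$, a number $\kappa>0$ and a measurable function $G\ge0$, bounded on bounded sets, such that $\dist(x_n,\mathcal Y)\le G(x_0)e^{-\kappa n}$ for all $n\ge1$, all $x_0$ and all inputs in $\mathcal E$. Let $X$ be the closure of the set of points reachable from $\mathcal Y$ in $n\ge0$ steps with such inputs.
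\item[(b)] There is $z\in\mathcal Y$ such that, for each $\eps>0$, $\inf_{x\in X}P^m(x,B(z,\eps))>0$ for some $m\ge1$.
\item[(c)] There are $r\in[0,1)$ and a continuous increasing function $g$, with $g(0)=0$ and $\limsup_nn^{-1}\log g(r^n)<0$, such that for all $x,x'\in X$ the laws $P(x,\cdot)$ and $P(x',\cdot)$ have a coupling $(\xi,\xi')$ with $\Pb\big(d(\xi,\xi')>r\,d(x,x')\big)\le g(d(x,x'))$.
\end{itemize}
Then the chain has a unique invariant probability measure $\mu_*$, its support is compact, and for some $C,\beta>0$,
\[
\|P^n(x,\cdot)-\mu_*\|_L^*\le C(1+G(x))e^{-\beta n}\qquad(x\in\mathcal X,\ n\ge0).
\]
\end{thm}

\begin{proof}
The points reachable from $\mathcal Y$ in at most $n$ steps form a compact set. By (a), all other reachable points lie within $Ce^{-\kappa n}$ of $\mathcal Y$. So $X$ is compact, and it is invariant by continuity.

If $r>0$, then $g(s)\le Cs^\alpha$ on $[0,\operatorname{diam}X]$ for some $\alpha\in(0,1]$. So (c) gives {\bf(DF)} on $X$ for the function $d^\alpha$, with $q=r^\alpha$. If $r=0$, it gives {\bf(DF)} for the function $d+g(d)$. In both cases, (b) applied to two independent trajectories gives {\bf(I)}. Theorem~\ref{thmA} and Lemma~\ref{inv} yield $\mu_*$ and exponential mixing on $X$, at some rate $\beta_1$.

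We pass to $\mathcal X$ as in \cite{LWXZZ}. By compactness there are $\delta\in(0,1]$ and $L\ge1$ such that $d(S(x,\zeta),S(y,\zeta))\le L\,d(x,y)$ whenever $y\in X$, $\zeta\in\mathcal E$ and $d(x,y)\le\delta$. Hence, for $\|F\|_L\le1$, $x\in\mathcal X$ and $y\in X$,
\[
|P^kF(x)-P^kF(y)|\le2\delta^{-1}L^kd(x,y).
\]
Indeed, this follows by iteration if $L^kd(x,y)\le\delta$, and it is trivial otherwise. Together with (a), it gives
\[
|P^{j+k}F(x)-\langle F,\mu_*\rangle|\le2\delta^{-1}L^kG(x)e^{-\kappa j}+Ce^{-\beta_1k}\qquad(j\ge1).
\]
Take $k=\lfloor\eps n\rfloor$ and $j=n-k$, with $\eps$ small. Uniqueness follows as in Section~\ref{s6}.
\end{proof}

\end{document}
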